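\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\def\dd{{\mathcal D}}
\def\ff{{\mathcal F}}
\def\hh{{\mathcal H}}
\def\eps{\varepsilon}
\def\R{{\mathbb{R}}}
\def\d{\,{\mathrm{d}}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\abs}[1]{{\left|{#1}\right|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of two uncertainty principles]{Short proofs of two uncertainty principles for the Fourier-Bessel transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Ghobber and Jaming on the Fourier-Bessel transform. The first says that two sets of finite measure form a strong annihilating pair. We obtain it by maximizing a dimension, so that no linear independence of dilates is needed. The second says that the same holds for two $(\eps,\alpha)$-thin sets when $\eps$ is small. We obtain it, with explicit constants, from an integration by parts for the harmonic oscillator, without generalized translations, dyadic decompositions or kernel estimates.
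\end{abstract}

\maketitle

\section{Introduction}

One form of the uncertainty principle says that a function cannot live on a small set if its Fourier transform does; see \cite{HJ} for a general account. Small may mean of finite measure, as in the work of Benedicks \cite{Be} and Amrein-Berthier \cite{AB}, or locally sparse, as in the work of Shubin-Vakilian-Wolff \cite{SVW}. The two main theorems of Ghobber and Jaming \cite{GJ} carry these results over to the Fourier-Bessel transform. The purpose of this note is to prove both theorems in a simpler way.

\medskip

We keep the notation of \cite{GJ}. Fix $\alpha>-1/2$, let $\mathrm{d}\mu_\alpha(x)=(2\pi)^{\alpha+1}x^{2\alpha+1}\d x$ on $\R^+$, and write $L^2_\alpha=L^2(\R^+,\mu_\alpha)$. The Fourier-Bessel transform is the unitary involution of $L^2_\alpha$ given on $\mu_\alpha$-integrable functions by
$$
\ff_\alpha(f)(y)=\int_0^\infty f(x)\frac{J_\alpha(2\pi xy)}{(2\pi xy)^\alpha}\d\mu_\alpha(x),
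$$
where $J_\alpha$ is the Bessel function of the first kind. All sets below are measurable subsets of $\R^+$. We write $|S|$ for the Lebesgue measure of $S$ and $S^c$ for $\R^+\setminus S$.

\begin{definition}
We call $(S,\Sigma)$ a \emph{strong annihilating pair} if, for some constant $C$ and all $f\in L^2_\alpha$,
\begin{equation}\label{strong}
\norm{f}_{L^2_\alpha}\le C\Big(\norm{f}_{L^2_\alpha(S^c)}+\norm{\ff_\alpha(f)}_{L^2_\alpha(\Sigma^c)}\Big).
\end{equation}
\end{definition}

The first result is Theorem A of \cite{GJ}, in the stronger form given in Section 4 of that paper.

\begin{thmA}
If $|S|$ and $|\Sigma|$ are finite, then $(S,\Sigma)$ is a strong annihilating pair. This is the case, in particular, if $\mu_\alpha(S)$ and $\mu_\alpha(\Sigma)$ are finite.
\end{thmA}

The proofs in \cite{GJ,GJ2} follow Amrein and Berthier. They construct an infinite sequence of dilates of a supposed counterexample while controlling the union of the supports. They then show, by a distributional Fourier transform argument, that these dilates are linearly independent, and this contradicts a Hilbert-Schmidt bound on the dimension. We keep the dimension bound of \cite{AB} and the idea of \cite{GJ} to use dilations, but we need neither the sequence nor its independence. Instead we choose the sets so that the space of counterexamples has maximal dimension. That space must then be invariant under a dilation, and so it is trivial. Invariance of a finite-dimensional space of exceptions is a familiar device in control theory \cite{BLR}.

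\medskip

The second result concerns sets that may have infinite measure.

\begin{definition}
A set $S$ is \emph{$(\eps,\alpha)$-thin} if $\mu_\alpha(S\cap I)\le\eps\mu_\alpha(I)$ whenever $I=[x,x+1]$ with $0\le x\le1$, or $I=[x,x+1/x]$ with $x\ge2$.
\end{definition}

This is the definition in \cite[Section 5]{GJ}. The introduction of \cite{GJ} requires the second condition for all $x>1$, so those sets are covered as well. We prove Theorem B of \cite{GJ} with explicit constants.

\begin{thmB}
If $S$ and $\Sigma$ are $(\eps,\alpha)$-thin and $\eps\le10^{-8(\alpha+1)}$, then \eqref{strong} holds with $C=3$.
\end{thmB}

The strategy of writing the identity as a sum of two operators, one small on $S$ and the other small on $\Sigma$, comes from \cite{SVW}. In \cite{SVW,GJ}, and in the recent extensions to the Dunkl transform \cite{ZXD,QZD}, the operators are built from a Littlewood-Paley decomposition and estimated by Schur's test. In the Bessel and Dunkl settings this also requires bounds on generalized translations.

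The closest work to ours is that of M. Wang and Y. Wang \cite{WW} on the Euclidean Fourier transform $\ff$. They use a single operator $R$ with $R+\ff R\ff^{-1}=I$, namely the anti-Wick quantization of $x^2/(x^2+\xi^2)$. They compute its kernel and apply Schur's test after a quadratic change of variables, which gives a much better density threshold than we aim for. Our operator corresponds to the same symbol, but is simply $K=x^2A^{-1}$, where $A$ is the harmonic oscillator. With this choice no kernel is needed. An integration by parts shows that $Kf$ varies slowly at scale $1/x$, and such a function has little mass on a thin set.

\medskip

Section 2 recalls the classical facts on Bessel and Laguerre functions that we use. Theorem A is proved in Section 3 and Theorem B in Section 4. The two proofs are independent of each other, and neither uses a result of \cite{GJ}.

\section{Preliminaries}

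\subsection{Removing the weight}

From now on $\norm{\cdot}$ and $\scal{\cdot,\cdot}$ refer to $L^2=L^2(\R^+,\mathrm{d}x)$, and $\norm{f}_S=\norm{\chi_Sf}$. Multiplication by $(2\pi)^{(\alpha+1)/2}x^{\alpha+1/2}$ is a unitary map from $L^2_\alpha$ onto $L^2$ that commutes with each $\chi_S$. It turns $\ff_\alpha$ into the unitary involution $\hh$ of $L^2$ given, for $f\in L^1\cap L^2$, by
$$
\hh f(y)=\int_0^\infty k(xy)f(x)\d x,\qquad k(t)=2\pi\sqrt t\,J_\alpha(2\pi t).
$$
In particular $\hh$ is self-adjoint, and \eqref{strong} is equivalent to
\begin{equation}\label{flat}
\norm{f}\le C\big(\norm{f}_{S^c}+\norm{\hh f}_{\Sigma^c}\big),\qquad f\in L^2.
\end{equation}
Since $J_\alpha(t)$ is $O(t^\alpha)$ at $0$ and $O(t^{-1/2})$ at infinity, $\kappa=\sup|k|$ is finite. A change of variable shows that the unitary dilations $\delta_\lambda f(x)=\lambda^{-1/2}f(x/\lambda)$ satisfy $\hh\delta_\lambda=\delta_{1/\lambda}\hh$.

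\subsection{Laguerre functions}

This subsection is only needed for Theorem B. Define the Bessel operator $B$ and the harmonic oscillator $A$ by
$$
Bw=\frac1{4\pi^2}\Big(-w''+\frac{\alpha^2-1/4}{x^2}\,w\Big),\qquad Aw=x^2w+Bw.
$$
Let $L_n^{(\alpha)}$ be the Laguerre polynomials. The functions $\ell_n(x)=x^{\alpha+1/2}L_n^{(\alpha)}(2\pi x^2)e^{-\pi x^2}$, $n\ge0$, form an orthogonal basis of $L^2$ and satisfy
$$
A\ell_n=\frac{2n+\alpha+1}{\pi}\,\ell_n,\qquad \hh\ell_n=(-1)^n\ell_n;
$$
see \cite[\S5.1 and \S5.7]{Sz} and \cite[\S4.20]{Le}. Their linear span $\dd$ is dense in $L^2$ and consists of all functions $x^{\alpha+1/2}p(x^2)e^{-\pi x^2}$ with $p$ a polynomial. It is stable under $\hh$, $A$ and multiplication by $x^2$, hence under $B$. Moreover $A$ is a bijection of $\dd$ that commutes with $\hh$. Its eigenvalues exceed $1/(2\pi)$, so
\begin{equation}\label{gap}
\norm{w}\le2\pi\norm{Aw},\qquad w\in\dd.
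\end{equation}

We also need the usual intertwining relation
\begin{equation}\label{inter}
\hh(Bw)=x^2\,\hh w,\qquad w\in\dd.
\end{equation}
To check it, note that $k_y(x)=k(xy)$ satisfies $Bk_y=y^2k_y$ by Bessel's equation, and integrate by parts twice. The boundary term $k_yw'-k_y'w$ vanishes at infinity. It is $O(x^{2\alpha+2})$ at $0$, because $k_y$ and $w$ are both $x^{\alpha+1/2}$ times a smooth even function.

\section{Sets of finite measure form strong annihilating pairs}

Let $V(S,\Sigma)$ be the space of all $f\in L^2$ such that $f=0$ a.e.\ on $S^c$ and $\hh f=0$ a.e.\ on $\Sigma^c$. It increases with $S$ and $\Sigma$, and $\delta_\lambda V(S,\Sigma)=V(\lambda S,\lambda^{-1}\Sigma)$.

If $|S|$ and $|\Sigma|$ are finite, the operator $T=\chi_\Sigma\hh\chi_S$ has a kernel that is bounded by $\kappa$ and vanishes outside $\Sigma\times S$. It is therefore Hilbert-Schmidt. Since it is isometric on $V(S,\Sigma)$,
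\begin{equation}\label{dim}
\dim V(S,\Sigma)\le\norm{T}_{HS}^2\le\kappa^2|S||\Sigma|.
\end{equation}

\begin{lemma}\label{weak}
If $|S|$ and $|\Sigma|$ are finite, then $V(S,\Sigma)=\{0\}$.
\end{lemma}

\begin{proof}
Fix $M>0$. By \eqref{dim}, among all pairs with $|S|<M$ and $|\Sigma|<M$ there is one for which $V=V(S,\Sigma)$ has maximal dimension, and this dimension is finite. It suffices to show that $V=\{0\}$ for this pair.

Dilations act continuously on $L^1$, so $|\lambda S\setminus S|\le\norm{\chi_{\lambda S}-\chi_S}_{L^1}\to0$ as $\lambda\to1$, and likewise for $\Sigma$. We may thus fix $\lambda<1$ such that $S\cup\lambda S$ and $\Sigma\cup\lambda^{-1}\Sigma$ still have measure less than $M$. The space $V(S\cup\lambda S,\Sigma\cup\lambda^{-1}\Sigma)$ contains both $V$ and $\delta_\lambda V$. By maximality its dimension is at most theirs, so it equals both of them.

Hence $V=\delta_\lambda V$, and so $V=\delta_\lambda^nV$ for all $n$. Each $f\in V$ therefore vanishes a.e.\ outside $\lambda^nS$. Since $|\lambda^nS|\to0$, we get $f=0$.
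\end{proof}

It remains to apply the standard compactness argument (compare \cite{HJ}).

\begin{proof}[Proof of Theorem A]
The operator $T=\chi_\Sigma\hh\chi_S$ is compact, so its norm $q\le1$ is attained at a unit vector $f$. If $q=1$, then equality holds throughout in
$$
\norm{\chi_\Sigma\hh\chi_Sf}\le\norm{\hh\chi_Sf}=\norm{\chi_Sf}\le\norm f.
$$
This means that $f\in V(S,\Sigma)$, contrary to Lemma \ref{weak}. So $q<1$. For any $f\in L^2$ we now have
$$
\norm f=\norm{\hh f}\le\norm{\hh f}_\Sigma+\norm{\hh f}_{\Sigma^c}\le q\norm f+\norm f_{S^c}+\norm{\hh f}_{\Sigma^c},
$$
which is \eqref{flat} with $C=(1-q)^{-1}$. The last assertion of the theorem follows from $|S|\le1+\mu_\alpha(S)$.
\end{proof}

\section{Thin sets}

\subsection{The mass of a function on a thin set}

Set $x_0=0$, $x_1=1$ and $x_{m+1}=x_m+1/x_m$ for $m\ge1$. Then $x_2=2$ and $x_m\to\infty$, since $x_{m+1}^2\ge x_m^2+2$ for $m\geq 1$. The intervals $I_m=[x_m,x_{m+1}]$ tile $\R^+$, each of them occurs in the definition of thin sets, and
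\begin{equation}\label{scale}
|I_m|\le2/x\qquad\text{for }x\in I_m,\ x>0.
\end{equation}
We measure the thinness of a set by
$$
\eta(S)=\sup_{m\ge0}\frac{|S\cap I_m|}{|I_m|}.
$$

If $S$ is $(\eps,\alpha)$-thin, then
\begin{equation}\label{thin}
\eta(S)\le\eps^{1/(2\alpha+2)}.
\end{equation}
Indeed, write $I_m=[a,a+h]$ and $|S\cap I_m|=\theta h$. The density of $\mu_\alpha$ is increasing and $a+\theta t\ge\theta(a+t)$, so
$$
\mu_\alpha(S\cap I_m)\ge\mu_\alpha([a,a+\theta h])=(2\pi)^{\alpha+1}\theta\int_0^h(a+\theta t)^{2\alpha+1}\d t\ge\theta^{2\alpha+2}\mu_\alpha(I_m).
$$

\begin{lemma}\label{mass}
If $g\in C^1(0,\infty)$ and $g,\,g'/x\in L^2$, then
$$
\norm g_S^2\le\eta(S)\Big(\norm g^2+4\norm g\,\norm{g'/x}\Big).
$$
\end{lemma}

\begin{proof}
For $s,t$ in the interior of $I_m$ we have $|g(s)|^2\le|g(t)|^2+2\int_{I_m}|gg'|$. Integrating in $t$ and using \eqref{scale} gives
$$
|I_m|\,|g(s)|^2\le\int_{I_m}\Big(|g|^2+4|g|\,\frac{|g'|}{x}\Big)\d x.
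$$
Now integrate over $s\in S\cap I_m$, divide by $|I_m|$, sum over $m$ and apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Thin sets form strong annihilating pairs}

Define $K:\dd\to\dd$ by $Kf=x^2A^{-1}f$. The integration by parts in the next proof is the classical one behind separation estimates for Schr\"odinger operators (compare \cite{EG}).

\begin{lemma}\label{K}
For every $f\in\dd$,
$$
f=Kf+\hh K\hh f,\qquad\norm{Kf}\le2\norm f,\qquad\norm{(Kf)'/x}\le21\norm f.
$$
\end{lemma}

\begin{proof}
Let $w=A^{-1}f$, so that $f=x^2w+Bw$ and $Kf=x^2w$. Since $A$ commutes with $\hh$, \eqref{inter} gives $K\hh f=x^2\hh w=\hh Bw$. Thus $\hh K\hh f=Bw$, which proves the identity.

Next we integrate by parts. The boundary terms are $O(x^{2\alpha+2})$ at $0$ and vanish at infinity, so
\begin{align*}
4\pi^2\operatorname{Re}\scal{Bw,x^2w}
&=\int_0^\infty\Big(x^2|w'|^2+x\,(|w|^2)'\Big)\d x+\big(\alpha^2-\tfrac14\big)\norm w^2\\
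&=\norm{xw'}^2+\big(\alpha^2-\tfrac54\big)\norm w^2.
\end{align*}
Insert this in $\norm f^2\ge\norm{x^2w}^2+2\operatorname{Re}\scal{Bw,x^2w}$ and use \eqref{gap}. We obtain
$$
\norm{x^2w}^2+\frac1{2\pi^2}\norm{xw'}^2\le\norm f^2+\frac5{8\pi^2}\norm w^2\le\frac72\norm f^2.
$$
Hence $\norm{Kf}\le2\norm f$ and $\norm{xw'}\le\sqrt7\,\pi\norm f$. Finally, $(Kf)'/x=xw'+2w$ has norm at most $(\sqrt7+4)\pi\norm f\le21\norm f$, again by \eqref{gap}.
\end{proof}

By \eqref{thin}, Theorem B is contained in the following statement, whose hypothesis and constant do not depend on $\alpha$.

\begin{theorem}\label{th:thin}
If $\eta(S)\le10^{-4}$ and $\eta(\Sigma)\le10^{-4}$, then \eqref{strong} holds with $C=3$.
\end{theorem}

\begin{proof}
By density, it is enough to prove \eqref{flat} for nonzero $f\in\dd$. Lemmas \ref{mass} and \ref{K} give
$$
\norm{Kf}_S^2\le10^{-4}(4+4\cdot2\cdot21)\norm f^2\le\tfrac1{36}\norm f^2.
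$$
Splitting the scalar product over $S$ and $S^c$, we get
$$
\abs{\scal{Kf,f}}\le\norm{Kf}_S\norm f+\norm{Kf}\,\norm f_{S^c}\le\Big(\tfrac16\norm f+2\norm f_{S^c}\Big)\norm f.
$$
The same bound holds with $\hh f$ and $\Sigma$ in place of $f$ and $S$. By the identity in Lemma \ref{K},
$$
\norm f^2=\scal{Kf,f}+\scal{K\hh f,\hh f}\le\Big(\tfrac13\norm f+2\norm f_{S^c}+2\norm{\hh f}_{\Sigma^c}\Big)\norm f,
$$
and therefore $\norm f\le3\big(\norm f_{S^c}+\norm{\hh f}_{\Sigma^c}\big)$.
\end{proof}

\begin{remark}
The numerical constants above are not optimized. As in \cite{GJ}, the constant in Theorem A comes from compactness and is not explicit. The proof of Theorem B in \cite{GJ} passes through the operator bound $\norm{\chi_\Sigma\ff_\alpha\chi_S}=O(\sqrt\eps)$. That bound is not part of the theorem, and our argument neither needs nor reproves it.
\end{remark}

\end{document}
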